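# Vector Quantization with Uniform Error over a Product of Arbitrary Sets: Optimal Entropy in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $N$ blocks are to be quantized, and the error of each block must be uniform over a prescribed set. For general sets, the known constructions either exceed the entropy lower bound by $\Theta(N)$ bits or take time exponential in $N$. We construct a randomized shift-periodic quantizer with exactly the prescribed error which exceeds the bound by at most $\log e+\varepsilon$ bits in total, and runs in expected time $\tilde O(N^2/\varepsilon)$. We then prove that $\log e$ is the exact limit for balls of any fixed dimension $d\ge2$, for all strictly convex bodies and for simplices, even with unlimited running time. We also obtain efficiently decodable coverings of Rogers' density, and extensions to nonuniform errors and singular channels.

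## I. Introduction

A dithered lattice quantizer has an error which is independent of the input and uniform over a basic cell [3], [4]. Applications in neural compression and differential privacy call for other error distributions [5], [6], [7]. Ling and Li [1] showed that the error can be made uniform over an arbitrary set $A$. They bounded the normalized entropy of their quantizers, and asked for the optimal value when $A$ is a ball. The natural lower bound is $-\log\mu(A)$, and we call the excess over it the *redundancy*.

A long signal consists of many blocks, so its error should be uniform over a product $A^N$. There are two known ways to achieve this for a general set. One can quantize each block separately. This is fast, but the redundancies add up, and each is bounded away from zero when $A$ is a ball of dimension at least 2 [1]. Alternatively, one can apply rejection-sampled universal quantization (RSUQ) [2] to the whole product. The redundancy is then at most $\log e$, but every block must be accepted in the same trial, so the number of trials is exponential in $N$.

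In this paper, we show that bounded redundancy and polynomial time can be had together, for every set (Theorem 4). We also determine the optimal redundancy up to $o(1)$ bits for a class of convex bodies that includes balls (Theorem 7). For $N$ disks, the comparison is as follows.

| Construction | Total redundancy (bits) | Encoding time |
|---|---|---|
| RSUQ [2] on each disk | $\approx0.352N$ | $O(N)$ |
| RSUQ [2] on the product | $\le\log e$ | exponential |
| Theorem 4 | $\le\log e+\varepsilon$ | $\tilde O(N^2/\varepsilon)$ |
| Any shift-periodic quantizer (Theorem 7) | $\ge\log e-o(1)$ | unrestricted |

The construction keeps a short list of acceptable reconstruction points for each block, and merges the lists along a binary tree. At each merge, it retains only the pairs that pass a random parity check. The decoder can recompute the parity bits, so they are never transmitted.

The converse rests on a geometric fact: translates of $A^N$ cannot cover space appreciably better than randomly placed translates of the same density.

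Our results concern many blocks of a fixed dimension. They do not settle the conjectures in [1] about a single disk or a single ball. Section VI lists the other cases that remain open.

### Other Related Works

Quantization with a prescribed error is an instance of channel simulation, and uniform additive noise is an example of a *singular* channel. Sriramu and Wagner [8] showed that singular channels have sublogarithmic redundancy. Hill, Alajaji, Linder and Flamich [9] improved this to $\log e$. These schemes, like RSUQ and the hybrid coding of [10], select one proposal from a sequence. On product channels, such samplers generally need exponentially many proposals [11]. Our encoder avoids this by recombining parts of different proposals.

Structured codes have been used to speed up channel simulation. Examples are polar codes for binary-output channels [12] and for approximate simulation [13], and rejection-sampled linear codes over finite fields [14]. We are not aware of an earlier polynomial-time scheme with bounded total redundancy for general error sets.

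The merging tree is that of D. Wagner's generalized birthday algorithm [15]. Related list algorithms appear in tree source coding [16] and steganography [17]. Repeating a trial until it succeeds is the device of [2], [14]. Our contribution on this side is to combine them into an exact quantizer whose loss does not accumulate over the merges.

Hoehner and Kur [18] studied whether random partial coverings are asymptotically optimal, for caps on a sphere. Lemma 6 answers the analogous question for Cartesian powers, using the Harris inequality [19].

### Notations

We write $\log$ and $\ln$ for the binary and natural logarithms, and measure entropy in bits. Lebesgue measure is $\mu$, and $B_d$ is the unit ball in $\mathbb R^d$. All sets are measurable. A convex body is a compact convex set with nonempty interior.

## II. Randomized Shift-Periodic Quantizers

We use the framework of [1], with common randomness as in [2]. A *basic cell* of the lattice $\mathbf G\mathbb Z^n$ is a bounded set $S$ whose lattice translates partition $\mathbb R^n$. We write $\mathbf x\bmod S$ for the point of $S$ that differs from $\mathbf x$ by a lattice vector.

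**Definition 1.** A *shift-periodic quantizer* is a measurable map $Q:\mathbb R^n\to\mathbb R^n$ with countable range and bounded error $\mathbf x-Q(\mathbf x)$, such that $Q(\mathbf x+\mathbf{Gv})=Q(\mathbf x)+\mathbf{Gv}$ for all $\mathbf v\in\mathbb Z^n$. A *randomized* shift-periodic quantizer is a family $Q_W$ of such maps, indexed by a random variable $W$ which is independent of the input and known to both ends.

### A. Error Distribution

We say that $Q_W$ has *error uniform over $A$* if $\mathbf x-Q_W(\mathbf x)\sim\mathrm{Unif}(A)$ for every fixed $\mathbf x$. The error is then independent of the input, whatever the input distribution.

### B. Normalized Entropy

**Definition 2.** The *normalized entropy* of $Q_W$ is
$$\bar H(Q_W):=\mathbb E\big[-\log\mu\big(Q_W^{-1}(Q_W(\mathbf X))\big)\big],$$
where, given $W$, the input $\mathbf X$ is uniform over a basic cell. If the error lies in $A$ almost surely, the *redundancy* is $\bar H(Q_W)+\log\mu(A)$.

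For a deterministic quantizer, this is the normalized entropy of [1]. It is the limit of $H(Q(\mathbf X))-h(\mathbf X)$ for an input uniform over a growing region. Up to null sets, every quantization cell lies in a translate of $A$, so the redundancy is nonnegative.

### C. Running Time

We count bit operations and *tests*. A test reduces a point of $\mathbb R^d$ modulo a given basic cell and decides whether the result lies in a given set. Both ends have random access to $W$. The notation $\tilde O$ hides factors polynomial in the logarithms of $N$ and of the parameters $1/\varepsilon$, $1/\eta$, $1/\alpha_i$ introduced below.

## III. Main Results

We begin with a combinatorial lemma. Suppose that each of $N$ blocks accepts a candidate with probability $\alpha_i$. The lemma gives an implicit codebook of $2^\ell$ tuples of candidates, which succeeds almost as often as the union bound allows and can be searched quickly. The proof is in Appendix A.

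**Lemma 3.** Let $N\ge2$, $\alpha_1,\dots,\alpha_N\in(0,1]$ and $\alpha:=\prod_i\alpha_i$. Let $K=2^k$ satisfy $2N\le K<4N$, and put $m_i:=k+\lceil\log(1/\alpha_i)\rceil$. Let $\ell\ge0$ be an integer with $\eta:=2^\ell\alpha\le1$. Let $L_1,\dots,L_N$ be independent random sets, where $L_i$ contains each string of $\{0,1\}^{m_i}$ independently with probability $\alpha_i$.

There is a random map $D=(D_1,\dots,D_N):\{0,1\}^\ell\to\prod_i\{0,1\}^{m_i}$, independent of these sets, such that $L:=\{s:\ D_i(s)\in L_i\text{ for all }i\}$ satisfies
$$\mathbb P(L\ne\emptyset)\ge\frac{\eta}{1+e\eta}.\tag{1}$$
Given $L_1,\dots,L_N$, the set $L$ can be computed in $\tilde O(N^2)$ expected bit operations. Each value $D(s)$ can be computed in $\tilde O(N)$ bit operations.

Our first main result follows.

**Theorem 4.** Let $N\ge2$ and $0<\varepsilon\le1$. For $i=1,\dots,N$, let $A_i\subseteq S_i\subseteq\mathbb R^d$, where $S_i$ is a basic cell of a lattice and $\alpha_i:=\mu(A_i)/\mu(S_i)>0$. Put $\mathcal A:=\prod_iA_i$ and $\alpha_0:=\min_i\alpha_i$. There is a randomized shift-periodic quantizer $Q_W$ on $\mathbb R^{dN}$ with the following properties.

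1. Its error is uniform over $\mathcal A$.
2. Its normalized entropy satisfies $\bar H(Q_W)\le-\log\mu(\mathcal A)+\log e+\varepsilon$.
3. For every random input $\mathbf X$ such that $\mathbf Y:=Q_W(\mathbf X)$ has finite differential entropy,
$$H(\mathbf Y|W)\le I(\mathbf X;\mathbf Y)+\log e+\varepsilon.$$
4. For every input, the encoder uses $O(N^2/(\alpha_0\varepsilon))$ tests and $\tilde O(N^2/\varepsilon)$ further bit operations in expectation. The decoder uses $\tilde O(N)$ bit operations and forms $N$ shifted lattice points.

*Proof.* Let $S:=\prod_iS_i$, a basic cell of the product lattice $\mathbf G\mathbb Z^{dN}$, and let $\alpha:=\mu(\mathcal A)/\mu(S)$. First assume that $\alpha\le\varepsilon/4$, and choose $\ell\ge0$ such that $\eta=2^\ell\alpha\in(\varepsilon/8,\varepsilon/4]$.

The common randomness consists of independent *trials* $j=1,2,\dots$. A trial contains a map $D$ from Lemma 3 and independent dithers $\mathbf U_{i,c}\sim\mathrm{Unif}(S_i)$, for $1\le i\le N$ and $c\in\{0,1\}^{m_i}$. On input $\mathbf x=(\mathbf x_1,\dots,\mathbf x_N)$, the encoder computes
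$$\mathbf E_{i,c}:=(\mathbf x_i-\mathbf U_{i,c})\bmod S_i,\qquad L_i:=\{c:\ \mathbf E_{i,c}\in A_i\}.$$
The $\mathbf E_{i,c}$ are independent and uniform over the $S_i$, so Lemma 3 applies. The trial succeeds if $L\ne\emptyset$, which has a probability $p$ that does not depend on $\mathbf x$.

Let $J$ be the first successful trial, and let $s$ be the lexicographically first element of its set $L$. For a trial $j$ and a string $s$, write $\mathbf u(j,s):=(\mathbf U_{i,D_i(s)})_{i\le N}$, using the variables of trial $j$. The encoder sends $(J,s,\mathbf v)$, where $\mathbf x-\mathbf u(J,s)-\mathbf{Gv}\in S$. The decoder outputs
$$Q_W(\mathbf x):=\mathbf u(J,s)+\mathbf{Gv}.$$
If no trial succeeds, which has probability zero, we use the lattice quantizer with cell $S$. The lists do not change when a lattice vector is added to $\mathbf x$, so $Q_W$ is shift-periodic.

The index $J$ is geometric, so $H(J)\le\log(e/p)$. By (1),
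$$H(J)+\log\eta\le\log e+\log(1+e\eta)\le\log e+\varepsilon,\qquad \mathbb E[J]\le\frac1\eta+e\le\frac{11}\varepsilon.\tag{2}$$
If $\alpha>\varepsilon/4$, we instead use one dither per block and $\ell=0$, which is RSUQ. Then $p=\eta=\alpha$, and the final bounds in (2) still hold.

For the first claim, fix $\mathbf x$, and condition on the maps $D$ and the lists $L_i$ of all trials. These determine $(J,s)$. Under this conditioning the $\mathbf E_{i,c}$ remain independent, and $\mathbf E_{i,c}$ is uniform over $A_i$ whenever $c\in L_i$. The error is $(\mathbf E_{i,D_i(s)})_{i\le N}$ in trial $J$, so it is uniform over $\mathcal A$.

For the second claim, let $\mathbf X\sim\mathrm{Unif}(S)$ and fix $W$. The inputs that produce a given pair $(J,s)$ form a periodic set. The part of this set in the basic cell $\mathbf u(J,s)+\mathbf{Gv}+S$ lies in one quantization cell. Its volume is $\mu(S)$ times the conditional probability of the pair. Hence
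$$\bar H(Q_W)\le H(J,s|W)-\log\mu(S)\le H(J)+\ell-\log\mu(S)=H(J)+\log\eta-\log\mu(\mathcal A),$$
and (2) applies.

For the third claim, let $f$ be the density of $\mathbf Y$. Give the message $(j,s,\mathbf v)$ the weight
$$w(j,s,\mathbf v):=\mathbb P(J=j)\,\frac{\mu(\mathcal A)}{\eta}\,f\big(\mathbf u(j,s)+\mathbf{Gv}\big).$$
For fixed $(j,s)$, the point $\mathbf u(j,s)$ is uniform over $S$, so $\sum_{\mathbf v}f(\mathbf u(j,s)+\mathbf{Gv})$ has mean $1/\mu(S)$. The total weight $T(W)$ of all messages therefore has mean $2^\ell\alpha/\eta=1$. By Gibbs' and Jensen's inequalities,
$$H(\mathbf Y|W)\le\mathbb E[-\log w(J,s,\mathbf v)]+\mathbb E[\log T(W)]\le H(J)+\log\eta+h(\mathbf Y)-\log\mu(\mathcal A).\tag{3}$$
The first claim gives $I(\mathbf X;\mathbf Y)=h(\mathbf Y)-\log\mu(\mathcal A)$, and (2) applies again.

Finally, a trial uses at most $\sum_i2^{m_i}\le8N^2/\alpha_0$ tests and $\tilde O(N^2)$ expected bit operations. The fourth claim follows from (2) and Wald's identity. ∎

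At high resolution, the message needs no elaborate entropy coder. If the input is bounded, then $\mathbf v$ ranges over a finite set $V$. Use a Golomb code for $J$ [20], and fixed-length codes for $s$ and $\mathbf v$. The expected length is at most
$$\log\frac{|V|\,\mu(S)}{\mu(\mathcal A)}+\log e+\varepsilon+2.$$

We turn to the converse. A lattice tile has redundancy zero, so some condition on the set is necessary. A *facet* of a convex body in $\mathbb R^d$ is a face of dimension $d-1$. We call a facet *paired* if another facet is parallel to it.

**Definition 5.** A convex body $A\subseteq\mathbb R^d$, $d\ge2$, is *one-sided* if its paired facets have total area smaller than the surface area of $A$.

Strictly convex bodies, simplices and circular cylinders are one-sided. So is every polytope with a facet that is parallel to no other facet.

The next lemma is proved in Appendix B. A *periodic set* is a finite union of cosets of a full-rank lattice.

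**Lemma 6.** For every one-sided convex body $A\subseteq\mathbb R^d$, there is a sequence $\delta_N\in(0,1]$ with $\delta_N\to0$ and the following property. If $C\subseteq\mathbb R^{dN}$ is a periodic set with $\lambda/\mu(A)^N$ points per unit volume, then $C+A^N$ covers at most a fraction $1-e^{-\lambda}+\delta_N$ of space.

**Theorem 7.** Let $A$ be a one-sided convex body. Every deterministic or randomized shift-periodic quantizer whose error lies in $A^N$ almost surely satisfies
$$\bar H(Q)\ge-N\log\mu(A)+\Big(1-2\delta_N\ln\frac e{\delta_N}\Big)\log e.$$

*Proof.* It suffices to treat each realization $Q$ separately. Scale so that $\mu(A)=1$, and let $g$ be the volume of a basic cell. Choose one quantization cell from each class of lattice translates, and let $V_1,V_2,\dots$ be the positive volumes among them. Then
$$V_j\le1,\qquad \sum_jV_j=g,\qquad \bar H(Q)=-\frac1g\sum_jV_j\log V_j.$$

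Fix $u\in(0,1]$, and let $\lambda g$ be the number of indices with $V_j>u$. The corresponding reconstruction points form a periodic set of density $\lambda$. Their cells lie, up to null sets, in the translates of $A^N$ by these points. Lemma 6 shows that the remaining cells fill a fraction at least $e^{-\lambda}-\delta_N$ of space. Thus
$$F(u):=\frac1g\sum_j\min\{V_j,u\}\ge u\lambda+e^{-\lambda}-\delta_N\ge u-u\ln u-\delta_N,$$
where the last step minimizes over $\lambda$. Since $\int_0^1\min\{V,u\}\,du/u=V-V\ln V$ for $0<V\le1$,
$$1+\frac{\bar H(Q)}{\log e}=\int_0^1\frac{F(u)}u\,du\ge\int_{\delta_N}^1\Big(1-\ln u-\frac{\delta_N}u\Big)du=2-2\delta_N\ln\frac e{\delta_N}.\qquad∎$$

Theorem 7 does not assume that the error is uniform. So for these bodies, requiring an exactly uniform error costs only $o(1)$ bits more than confining the error to $A^N$.

## IV. Quantizers with Error Uniform over Products of Balls

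Apply Theorem 4 with a cube as the basic cell and $\varepsilon=1/N$, and combine it with Theorem 7. This answers the block version of the question in [1].

**Corollary 8.** Fix $d\ge2$. The infimum of the normalized entropy over randomized shift-periodic quantizers with error uniform over $B_d^N$ is
$$-N\log\mu(B_d)+\log e+o(1)\qquad(N\to\infty).$$
This value is attained, up to the $o(1)$ term, in polynomial expected time. The same holds with any one-sided convex body in place of $B_d$.

**Example 9.** Take $N=1000$ unit disks, each inside a circumscribed regular hexagon, so that $\alpha_i=\pi/\sqrt{12}\approx0.9069$.

- The upper bound in [1], applied to each disk, gives a redundancy of about $635$ bits.
- RSUQ applied to each disk gives $-N\frac{1-\alpha_i}{\alpha_i}\log(1-\alpha_i)\approx352$ bits.
- RSUQ applied to the product, with the same cells, needs more than $10^{42}$ trials on average.
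- Theorem 4 with $\varepsilon=1$ has $K=2048$ and $4096$ dithers per disk. Its redundancy is below $2.45$ bits, and it uses fewer than $4.5\times10^7$ tests on average.

The same construction gives deterministic quantizers with a worst-case guarantee. Rogers [21] proved that every convex body in $\mathbb R^n$ admits a translative covering of density $O(n\log n)$, by an argument that provides no efficient decoder. For Cartesian powers we obtain one. The proof is in Appendix C.

**Corollary 10.** Fix a convex body $A\subseteq\mathbb R^d$. There is a periodic set $C\subseteq\mathbb R^{dN}$ such that $C+A^N$ is a covering of density $O(N\log N)$. Given any $\mathbf x$, a point $\mathbf c\in C$ with $\mathbf x\in\mathbf c+A^N$ can be found deterministically with $\tilde O(N^3)$ tests and bit operations.

## V. Nonuniform Error Distributions and Other Channels

Let $f$ be a density on $\mathbb R^d$ with bounded superlevel sets $A_r:=\{f\ge r\}$, $r>0$. If $R$ has density $r\mapsto\mu(A_r)$, then a uniform point of $A_R$ has density $f$. This is the layered construction of [5], [22]. Add independent copies $R_1,\dots,R_N$ to the common randomness, and apply Theorem 4 to the sets $A_{R_i}$.

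**Corollary 11.** If $\mathbb E|\log\mu(A_R)|<\infty$, there is a randomized shift-periodic quantizer whose $N$ block errors are i.i.d. with density $f$ for every input, and
$$\bar H(Q_W)\le-N\,\mathbb E[\log\mu(A_R)]+\log e+\varepsilon.$$
If the superlevel sets are ellipsoids, the time bounds of Theorem 4 hold with $\alpha_0$ depending only on $d$.

This covers Gaussian and multivariate Laplace errors. It removes the overhead, of up to $\log e$ bits per block, that layered RSUQ pays above the layered entropy bound [2]. For nonuniform $f$, however, that bound itself exceeds $-Nh(f)$ by an amount linear in $N$.

The merging step does not use the additive structure. Consider channels $P_i(dy|x)=r_i(x,y)\,q_i(dy)$, where $q_i$ is a probability measure and $r_i\le M_i$. Such a channel is *singular* if $r_i(x,y)\in\{0,g_i(y)\}$ for some function $g_i$. The following result is proved in Appendix D.

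**Theorem 12.** For $N\ge2$ and $0<\varepsilon\le1$, the product of these $N$ channels can be simulated exactly, for every input, with a prefix-free message of expected length at most
$$\sum_i\log M_i+\log e+\varepsilon+1.$$
The encoder uses $O(N^2\max_iM_i/\varepsilon)$ samples and evaluations of the $r_i$, and $\tilde O(N^2/\varepsilon)$ further bit operations, in expectation. If all the channels are singular, then for every input distribution the same scheme satisfies
$$H(\mathbf Y|W)\le I(\mathbf X;\mathbf Y)+\log e+\varepsilon.$$

Up to $\varepsilon$, the last inequality is the bound of [9], reached here with polynomially many samples.

## VI. Conclusion and Discussions

For errors uniform over a product of arbitrary sets, a total redundancy of $\log e+\varepsilon$ is achievable in polynomial time. For powers of one-sided convex bodies, no shift-periodic quantizer is asymptotically better.

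Three limitations remain.

1. The construction relies on the acceptance probabilities being known in advance. It does not give bounded redundancy in polynomial time for a single ball of growing dimension, or for i.i.d. Gaussian error.
2. The bounds on $H(\mathbf Y|W)$ for general sources assume ideal entropy coding, as in [1], [2]. We have given efficient binary codes only for the explicit lengths stated after Theorem 4 and in Theorem 12.
3. The converse excludes bodies whose surface consists of paired facets. The tiles among them have redundancy zero. We do not know the limit for the others, such as the regular octagon.

## References

[1] C. W. Ling and C. T. Li, "Vector quantization with error uniformly distributed over an arbitrary set," arXiv:2305.06788.

[2] C. W. Ling and C. T. Li, "Rejection-sampled universal quantization for smaller quantization errors," arXiv:2402.03030.

[3] J. Ziv, "On universal quantization," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

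[4] R. Zamir and M. Feder, "On universal quantization by randomized uniform/lattice quantizers," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[5] M. Hegazy and C. T. Li, "Randomized quantization with exact error distribution," *Proc. IEEE ITW*, 2022.

[6] E. Agustsson and L. Theis, "Universally quantized neural compression," *NeurIPS*, 2020.

[7] B. Hasircioglu and D. Gündüz, "Communication efficient private federated learning using dithering," arXiv:2309.07809.

[8] S. M. Sriramu and A. B. Wagner, "Optimal redundancy in exact channel synthesis," arXiv:2401.16707.

[9] S. Hill, F. Alajaji, T. Linder and G. Flamich, "Rejection sampling is optimal for relative entropy coding," arXiv:2604.23076.

[10] L. Theis and N. Yosri, "Algorithms for the communication of samples," *ICML*, 2022.

[11] D. Goc and G. Flamich, "On channel simulation with causal rejection samplers," *Proc. IEEE ISIT*, 2024.

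[12] S. M. Sriramu, R. Barsz, E. Polito and A. B. Wagner, "Fast channel simulation via error-correcting codes," *NeurIPS*, 2024.

[13] J. Rowan and A. J. Khisti, "Polar-coded importance sampling for scalable approximate channel simulation," arXiv:2612.18863.

[14] J. Zhao and C. T. Li, "Rejection-sampled linear codes for lossy compression and channel simulation," arXiv:2506.09239.

[15] D. Wagner, "A generalized birthday problem," *CRYPTO*, 2002.

[16] F. Jelinek and J. B. Anderson, "Instrumentable tree encoding of information sources," *IEEE Trans. Inf. Theory*, vol. 17, 1971.

[17] S. Samardjiska and D. Gligoroski, "Approaching maximum embedding efficiency on small covers using staircase-generator codes," arXiv:1508.02284.

[18] S. Hoehner and G. Kur, "On the optimality of random partial sphere coverings in high dimensions," preprint, 2025.

[19] T. E. Harris, "A lower bound for the critical probability in a certain percolation process," *Proc. Cambridge Philos. Soc.*, vol. 56, 1960.

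[20] R. G. Gallager and D. C. van Voorhis, "Optimal source codes for geometrically distributed integer alphabets," *IEEE Trans. Inf. Theory*, vol. 21, 1975.

[21] C. A. Rogers, "A note on coverings," *Mathematika*, vol. 4, 1957.

[22] D. B. Wilson, "Layered multishift coupling for use in perfect sampling algorithms," *Monte Carlo Methods*, vol. 26, 2000.

## Appendix A: Proof of Lemma 3

Take a balanced binary tree with leaves $1,\dots,N$. For a node $v$, let $\alpha_v$ be the product of the $\alpha_i$ below it. The *labels* of $v$ are the binary strings of length $m_v$, where $m_v:=\ell$ at the root and $m_v:=k+\lceil\log(1/\alpha_v)\rceil$ elsewhere.

For an internal node $v$ with children $a,b$, put $k_v:=m_a+m_b-m_v$. Then $k_v\in\{k,k+1\}$ away from the root, and $0\le k_v\le2k+2+\log(1/\eta)$ at the root. Independently for each internal node, choose a uniform matrix $H_v\in\mathbb F_2^{k_v\times m_v}$ and a uniform vector $z_v\in\mathbb F_2^{k_v}$.

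To *expand* a label $s$ of $v$, form the string $(s,\,H_vs+z_v)$ and split it into a label of $a$ and a label of $b$. Expanding from the root to the leaves defines $D$.

Call a pair of child labels *admissible* if it is the expansion of a label of $v$. A fixed pair is admissible with probability $2^{-k_v}$. For two distinct pairs, there are two cases:

- If their first $m_v$ bits agree, they cannot both be admissible.
- Otherwise, the two events are independent, because $H_vs+z_v$ and $H_vs'+z_v$ are independent for $s\ne s'$.

In either case, both are admissible with probability at most $2^{-2k_v}$.

Let $L_v$ be the set of labels of $v$ that expand into the given lists at all leaves below $v$, and let $Z_v:=|L_v|$. Then $Z_v$ is the number of admissible pairs in $L_a\times L_b$. The two subtrees are independent, so by induction $\mathbb EZ_v=2^{m_v}\alpha_v$. This mean lies in $[K,2K)$ away from the root, and equals $\eta$ at the root.

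Put $\rho_v:=\mathbb E[Z_v^2]/(\mathbb EZ_v)^2\ge1$. At a leaf, $Z_v$ is binomial and $\rho_v\le1+1/K$. At an internal node,
$$\mathbb E[Z_v^2\mid L_a,L_b]\le2^{-k_v}Z_aZ_b+2^{-2k_v}Z_a^2Z_b^2,$$
so
$$\rho_v\le\frac1{\mathbb EZ_v}+\rho_a\rho_b.\tag{4}$$
Away from the root, this gives $\rho_v\le(1+1/K)\rho_a\rho_b$. There are $2N-2$ such nodes, counting the leaves. Hence the children of the root satisfy $\rho_a\rho_b\le(1+1/K)^{2N-2}\le e$. By (4) and the Cauchy–Schwarz inequality,
$$\mathbb P(L\ne\emptyset)\ge\frac1{\rho_{\rm root}}\ge\frac1{1/\eta+e},$$
which is (1).

For the running time, note that admissibility is an affine equation over $\mathbb F_2$. It can be written as $\phi(s_a)=\psi(s_b)$ with $k_v$-bit values. We compute these values on $L_a$ and $L_b$, and read off the matching pairs using a binary trie. The work at $v$ is
$$O\big((Z_a+Z_b+Z_v+1)(k_v+1)(m_a+m_b)\big).$$
The lists have expected size less than $8N$, and $\sum_vm_v=\tilde O(N)$ because the tree is balanced. The expected total is therefore $\tilde O(N^2)$. Evaluating $D$ takes one matrix–vector product per node, or $\tilde O(N)$ bit operations. ∎

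## Appendix B: Proof of Lemma 6

The idea is to move a test point slightly and at random in each block. Because $A$ is one-sided, a block in which some translate begins to cover the point rarely contains another translate that ceases to cover it. The covering events are then increasing, and the Harris inequality applies. We use it in the following form [19]: *decreasing events $E_1,\dots,E_r$ of independent real random variables satisfy $\mathbb P(\bigcap_jE_j)\ge\prod_j\mathbb P(E_j)$.*

Scale so that $\mu(A)=1$. We write $|\cdot|$ for Lebesgue measure in dimensions $1$ and $d-1$.

**Step 1: a part of the boundary that cannot be matched.** Let $\Sigma$ be the part of $\partial A$ outside the paired facets. It has positive area. After a rotation, a subset of $\Sigma$ of positive area has outer normals with negative last coordinate. Write
$$A=\{(p,y):\ p\in P,\ a(p)\le y\le b(p)\},$$
where $P\subseteq\mathbb R^{d-1}$, $a$ is convex and $b$ is concave. Choose a compact set $\Gamma\subseteq\operatorname{int}P$ with $|\Gamma|>0$ such that $(p,a(p))\in\Sigma$ for all $p\in\Gamma$. Put $\tau:=\min_\Gamma(b-a)>0$, and define
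$$\omega(\sigma):=\sup_{u\in\mathbb R^{d-1},\,h\in\mathbb R}\big|\{p\in\Gamma\cap(P+u):\ |a(p)-b(p-u)-h|\le\sigma\}\big|.$$

We claim that $\omega(\sigma)\to0$ as $\sigma\to0$. Suppose not. Then there are $\sigma_j\to0$ and $(u_j,h_j)$ for which these sets have measure bounded away from zero. The $(u_j,h_j)$ are bounded, so we may assume that they converge to some $(u,h)$. The points that belong to infinitely many of the sets have positive measure. Discard the null set $\partial P+u$. By continuity, the convex function
$$\varphi(p):=a(p)-b(p-u)-h$$
on $\operatorname{int}P\cap(\operatorname{int}P+u)$ vanishes on a subset of $\Gamma$ of positive measure.

If $\varphi(p_0)<0$ for some $p_0$, each ray from $p_0$ contains at most one zero of $\varphi$, and the zero set is null. Hence $\varphi\ge0$, and its zero set $Z$ is convex with nonempty interior. On $Z$, the function $a=b(\cdot-u)+h$ is both convex and concave, so it is affine. The graphs of $a$ over $Z$ and of $b$ over $Z-u$ therefore lie in two parallel facets. Since $Z$ meets $\Gamma$, this contradicts the choice of $\Gamma$.

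**Step 2: random perturbation.** Fix $t>0$ and positive integers $m,M_0,M$. Let $\sigma:=t/N$, with $N$ large enough that $\sigma\le\tau$. Let $\Pi$ be $C$ translated by a uniform point of a basic cell of its period lattice. Then $\Pi$ is stationary, and $\mathbb E\sum_{\mathbf c\in\Pi}F(\mathbf c)=\lambda\int F$ for every $F\ge0$.

Let $\mathbf e$ be the last coordinate vector of $\mathbb R^d$. Take independent $\xi_1,\dots,\xi_N\sim\mathrm{Unif}[0,\sigma]$, independent of $\Pi$, and put $\mathbf X:=(\xi_1\mathbf e,\dots,\xi_N\mathbf e)$. By stationarity, the uncovered fraction of space is $U:=\mathbb P(\mathbf X\notin\Pi+A^N)$.

For $\mathbf z\in\mathbb R^d$, define the interval $I(\mathbf z):=\{s\in[0,\sigma]:\ s\mathbf e-\mathbf z\in A\}$. We use the following terms.

- The point $\mathbf z$ *enters* if $-\mathbf z=(p,a(p)-s)$ for some $p\in\Gamma$ and $s\in[\sigma/2,\sigma]$. In this case $I(\mathbf z)=[s,\sigma]$.
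- The point $\mathbf z$ *exits* if $I(\mathbf z)\ne\emptyset$ and $\sigma\notin I(\mathbf z)$.
- A point $\mathbf c\in\Pi$ is *relevant* if $I(\mathbf c_i)\ne\emptyset$ for all $i$.
- Block $i$ is *frozen* if $\mathbf c_i$ exits for some relevant $\mathbf c$.

Only relevant points can cover $\mathbf X$. Their number $R$ satisfies
$$\mathbb ER=\lambda(1+\sigma|P|)^N\le\lambda':=\lambda e^{t|P|}.$$

Let $\mathcal F$ be generated by $\Pi$ and by the $\xi_i$ in the frozen blocks. For relevant $\mathbf c$, put $p_{\mathbf c}:=\mathbb P(\mathbf X\in\mathbf c+A^N\mid\mathcal F)$. In an unfrozen block, every interval $I(\mathbf c_i)$ with $\mathbf c$ relevant contains $\sigma$. So, given $\mathcal F$, each covering event is increasing in the remaining $\xi_i$. The Harris inequality gives
$$U\ge\mathbb E\prod_{\mathbf c}(1-p_{\mathbf c}),\qquad\text{and also}\qquad\mathbb E\sum_{\mathbf c}p_{\mathbf c}=\lambda.\tag{5}$$

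Call a relevant point *poor* if it enters in fewer than $m$ blocks. The function $|I(\mathbf z)|/\sigma$ is a probability density on $\mathbb R^d$. It gives the entering points mass
$$\beta:=|\Gamma|\int_{\sigma/2}^\sigma\frac{\sigma-s}\sigma\,ds=\frac{|\Gamma|\sigma}8.$$
Hence
$$\mathbb E\sum_{\mathbf c\text{ poor}}p_{\mathbf c}=\lambda\,\mathbb P\big(\mathrm{Bin}(N,\beta)<m\big)\le\lambda2^m(1-\beta/2)^N\le\lambda2^me^{-t|\Gamma|/16}.\tag{6}$$

**Step 3: conflicts are rare.** Let $\mathcal B_i$ be the event that $R\le M_0$, block $i$ is frozen, and some relevant point enters in block $i$. Consider the multiset
$$\Pi_i:=\{\mathbf c_i:\ \mathbf c\in\Pi,\ I(\mathbf c_j)\ne\emptyset\text{ for all }j\ne i\}.$$
It is stationary in $\mathbb R^d$, with intensity at most $\lambda'$. The event $\mathcal B_i$ says that at most $M_0$ of its points have a nonempty interval, one of them enters, and one of them exits.

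Let $\Omega:=[0,1]^{d-1}\times[0,\tau]$. Let $\mathcal E$ be the set of $\mathbf x\in\Omega$ for which this event holds with $\Pi_i-\mathbf x$ in place of $\Pi_i$. By stationarity, $\mathbb P(\mathcal B_i)=\mathbb E\mu(\mathcal E)/\tau$. Only the points of $\Pi_i$ in $\Omega':=\Omega+[0,\tau]\mathbf e-A$ affect $\mathcal E$. Their number $n$ has mean at most $\lambda'\mu(\Omega')$. We give two bounds on $\mu(\mathcal E)$.

First, fix an ordered pair of these points. Suppose that at $\mathbf x=(p,y)$ the first enters and the second exits. On the vertical line over $p$, the lower endpoint of the first translate of $A$ and the upper endpoint of the second both lie in $[y,y+\sigma]$. This confines $p$ to a set of measure at most $\omega(\sigma)$. For each such $p$, entering confines $y$ to an interval of length $\sigma/2$. Therefore
$$\mu(\mathcal E)\le n^2\sigma\,\omega(\sigma).$$

Second, fix $p$, put $Y:=\{y:\ (p,y)\in\mathcal E\}$, and take any $y^*\in Y$. Consider a point that enters at $(p,y)$ for some $y\in Y$ with $y\le y^*$. Its translate of $A$ contains a vertical segment $[h,h+\tau]$ over $p$, with $0\le h\le y^*+\sigma$. Since $y^*\le\tau$, this segment meets $[y^*,y^*+\sigma]$, so the point has a nonempty interval at $(p,y^*)$. Thus there are at most $M_0$ such points. Each enters only for $y$ in an interval of length $\sigma/2$. Letting $y^*\to\sup Y$ gives $|Y|\le M_0\sigma$, and therefore
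$$\mu(\mathcal E)\le M_0\sigma.$$

Use the first bound when $n\le M$, and the second when $n>M$. Markov's inequality and $N\sigma=t$ give
$$\sum_{i=1}^N\mathbb P(\mathcal B_i)\le\frac t\tau\Big(M^2\omega(t/N)+\frac{M_0\lambda'\mu(\Omega')}M\Big).\tag{7}$$

**Step 4: conclusion.** Put $\theta:=2^{-m}$. Suppose that $R\le M_0$ and no $\mathcal B_i$ occurs. Then a relevant point which is not poor enters in at least $m$ unfrozen blocks. Each such block contributes a factor at most $1/2$ to $p_{\mathbf c}$, so $p_{\mathbf c}\le\theta$. Since $1-p\ge e^{-p/(1-\theta)}$ for $0\le p\le\theta$, on this event
$$\prod_{\mathbf c}(1-p_{\mathbf c})\ge\exp\Big(-\frac{\sum_{\mathbf c}p_{\mathbf c}}{1-\theta}\Big)-\sum_{\mathbf c\text{ poor}}p_{\mathbf c}.$$
The right-hand side is always at most $1$. Combining (5), (6) and (7) with Jensen's inequality and $\mathbb P(R>M_0)\le\lambda'/M_0$, we obtain
$$U\ge e^{-\lambda/(1-\theta)}-\lambda2^me^{-t|\Gamma|/16}-\frac{\lambda'}{M_0}-\frac t\tau\Big(\frac{M_0\lambda'\mu(\Omega')}M+M^2\omega(t/N)\Big).$$

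Fix $\lambda_0$, and choose $m$, $t$, $M_0$, $M$ and $N$ large, in that order. By Step 1, the right-hand side is then at least $e^{-\lambda}$ minus an arbitrarily small quantity, uniformly over $C$ and $\lambda\le\lambda_0$. For $\lambda>\lambda_0$, we have $U\ge0\ge e^{-\lambda}-e^{-\lambda_0}$. Since $\lambda_0$ is arbitrary, the lemma follows. ∎

## Appendix C: Proof of Corollary 10

Translate $A$ so that $[-c,c]^d\subseteq A\subseteq S_0:=[-\Delta/2,\Delta/2)^d$ for some $c,\Delta>0$. Let $\gamma:=1/(dN)$ and $q:=\lceil\Delta/(c\gamma)\rceil$. Every $\mathbf x$ can be rounded to a point $\mathbf x'$ of the grid $(\Delta/q)\mathbb Z^{dN}$ with $\mathbf x-\mathbf x'\in(\gamma A)^N$. This grid has $q^{dN}$ points modulo $\Delta\mathbb Z^{dN}$.

Use the trials of Theorem 4 with $A_i=(1-\gamma)A$ and $S_i=S_0$, but choose $\ell$ so that $\eta\in(1/2,1]$. By (1), a trial succeeds for a fixed input with probability greater than $1/5$. Abort a trial once its work exceeds ten times the bound on its expected work. By Markov's inequality, it still succeeds with probability at least $1/10$.

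Take $T:=\lceil20\,dN\ln q\rceil$ independent trials. The probability that some grid point fails in all of them is at most $q^{dN}e^{-T/10}\le q^{-dN}$. Fix a realization in which no grid point fails, and let $C$ be the set of all reconstruction points of these trials.

For any $\mathbf x$, running the trials on $\mathbf x'$ finds $\mathbf c\in C$ with $\mathbf x'-\mathbf c\in((1-\gamma)A)^N$. By convexity, $\mathbf x-\mathbf c\in A^N$. The work is $T\cdot\tilde O(N^2)=\tilde O(N^3)$, and the density is at most
$$T\,2^\ell\,\frac{\mu(A)^N}{\mu(S_0)^N}=T\eta(1-\gamma)^{-dN}\le4T=O(N\log N).\qquad∎$$

## Appendix D: Proof of Theorem 12

Use the scheme of Theorem 4 with $\alpha_i=1/M_i$. Replace each dither by an independent pair $(Y_{i,c},U_{i,c})\sim q_i\times\mathrm{Unif}(0,M_i]$, and put $c\in L_i$ when $U_{i,c}\le r_i(x_i,Y_{i,c})$.

This event has probability $\alpha_i$ for every $x_i$, and conditionally on it $Y_{i,c}\sim P_i(\cdot|x_i)$. The encoder sends $(J,s)$, and the decoder outputs $(Y_{i,D_i(s)})_{i\le N}$ from trial $J$. Exactness and the running time follow as in the proof of Theorem 4. With a Golomb code for $J$, the expected length is at most
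$$H(J)+1+\ell=H(J)+\log\eta+\sum_i\log M_i+1,$$
and (2) gives the first bound.

For the entropy bound, we weight a tuple of candidates by its probability of acceptance under the input distribution, following [9]:
$$\kappa(\mathbf y,\mathbf u):=\mathbb P\big(u_i\le r_i(X_i,y_i)\text{ for all }i\big).$$
Give the message $(j,s)$ the weight $\mathbb P(J=j)\,\kappa/\eta$, with $\kappa$ evaluated at the tuple that the message specifies. For fixed $(j,s)$, this tuple consists of independent candidates, so $\kappa$ has mean $\alpha$. The total weight therefore has mean $2^\ell\alpha/\eta=1$. As in (3),
$$H(\mathbf Y|W)\le H(J)+\log\eta+\mathbb E[-\log\kappa(\mathbf Y,\mathbf U)],$$
where $(\mathbf Y,\mathbf U)$ is the selected tuple.

Suppose that the channels are singular. The selected tuple satisfies $0<U_i\le g_i(Y_i)$, so $\kappa(\mathbf Y,\mathbf U)=\kappa_0(\mathbf Y)$, where
$$\kappa_0(\mathbf y):=\mathbb P\big(r_i(X_i,y_i)>0\text{ for all }i\big).$$
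The density of $\mathbf Y$ with respect to $\prod_iq_i$ is $\kappa_0(\mathbf y)\prod_ig_i(y_i)$. Hence the information density equals $-\log\kappa_0(\mathbf Y)$ almost surely, and its expectation is $I(\mathbf X;\mathbf Y)$. Applying (2) completes the proof. ∎
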